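\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\begin{center}
{\large \bf The interlacing conjecture for\\ Kazhdan-Lusztig polynomials of matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
Gedeon, Proudfoot, and Young conjectured that the zeros of the
Kazhdan-Lusztig polynomial of a matroid interlace those of its contraction by
an element, provided that both matroids are non-degenerate. In this paper, we
prove the conjecture for all uniform matroids and all thagomizer matroids. Both
proofs start from a formula which reduces the problem to the Kazhdan-Lusztig
polynomials of cycles. We also show that the conjecture is false in general. It
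fails for sparse paving matroids of every rank at least seven, although both
polynomials are then real-rooted.

\noindent {AMS Classification 2020:} 05B35, 26C10, 33C45.

\section{Introduction}

Elias, Proudfoot, and Wakefield~\cite{EPW} associated to each matroid $M$ its
Kazhdan-Lusztig polynomial $P_M(t)$. If $M$ has rank $d\ge1$, then
$P_M(0)=1$ and $\deg P_M(t)\le\lfloor (d-1)/2\rfloor$, and $M$ is called
non-degenerate when the degree attains this bound. Here and below, a matroid is
identified with its simplification. Gedeon, Proudfoot, and
Young~\cite[Conjecture 3.4 and Remark 3.5]{GPY} proposed the following
relation between $M$ and its contraction $M/e$ by an element $e$.

\begin{conj}\label{conj-main}
If $M$ and $M/e$ are non-degenerate, then the zeros $r_1\ge r_2\ge\cdots$ of
$P_M(t)$ and the zeros $s_1\ge s_2\ge\cdots$ of $P_{M/e}(t)$ are real and
satisfy
\begin{align}\label{eq-interlace}
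0>r_1\ge s_1\ge r_2\ge s_2\ge\cdots.
\end{align}
\end{conj}

Let $U_{m,d}$ be the uniform matroid of rank $d$ on $m+d$ elements, and write
$P_{m,d}(t)$ for its Kazhdan-Lusztig polynomial. Thus $U_{1,d}$ is the matroid
of a cycle of length $d+1$. Let $M_n$ be the thagomizer matroid, that is, the
graphic matroid of $K_{1,1,n}$. Computer evidence for
Conjecture~\ref{conj-main} in these two families was reported
in~\cite[Sections 5.1 and 5.2]{GPY}. Proudfoot, Xu, and
Young~\cite[Remark 5.4]{PXY} pointed out that the conjecture was open even for
cycles.

Most later work concerns real-rootedness. This property of $P_{m,d}(t)$ was
proved for $m=1$ in~\cite{GPY} and for $m\le15$ by Gao, Lu, Xie, Yang, and
Zhang~\cite{GLXYZ}. Fan, wheel, and whirl matroids were treated by Lu, Xie,
and Yang~\cite{LXY}. Recently, Zhang proved real-rootedness for thagomizer
matroids~\cite{Zthag} and for all sparse paving matroids~\cite{Zsparse}. The
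latter paper shows that $P_{2,d-2}(t)$ is a common interlacer for the sparse
paving matroids of rank $d\ge5$ and corank at least two, which compares ranks
$d$ and $d-2$. For the $Z$-polynomials of uniform matroids, interlacing in
consecutive ranks is due to Xie and Zhang~\cite{XZz}. On the negative side,
Cheng and Liu~\cite{CL} found matroids $M$ for which $P_M(t)$ has nonreal
zeros. In their examples $M/e$ is degenerate, so
Conjecture~\ref{conj-main} does not apply to them.

In this paper, we shall settle Conjecture~\ref{conj-main} for uniform matroids,
for thagomizer matroids, and in general. Let $f$ and $g$ be polynomials with
positive coefficients such that $\deg g-\deg f\in\{0,1\}$. We write $f\prec g$
if the zeros $r_i$ of $g$ and the zeros $s_i$ of $f$ are real and
satisfy~\eqref{eq-interlace} with all inequalities strict. Since
$U_{m,d}/e\cong U_{m,d-1}$, our first result confirms the conjecture for all
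uniform matroids.

\begin{thm}\label{thm-uniform}
For any integers $m\ge1$ and $d\ge3$, we have $P_{m,d-1}(t)\prec P_{m,d}(t)$.
\end{thm}

Contracting the edge between the two singleton parts of $K_{1,1,n}$ gives a
Boolean matroid, which is degenerate for $n\ge3$. Contracting any other edge
gives $M_{n-1}$. The thagomizer case is therefore the following statement.

\begin{thm}\label{thm-thag}
For any integer $n\ge2$, we have $P_{M_{n-1}}(t)\prec P_{M_n}(t)$.
\end{thm}

Recall that a matroid of rank $d$ is sparse paving if each $d$-subset is a
basis or a circuit-hyperplane. Unlike real-rootedness, interlacing does not
extend from uniform matroids to this class.

\begin{thm}\label{thm-false}
For any integer $d\ge7$, there are a sparse paving matroid $M$ of rank $d$ and
an element $e$ such that $M$ and $M/e$ are non-degenerate and both polynomials
are real-rooted, but $s_2>r_2$. In particular, Conjecture~\ref{conj-main} is
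false.
\end{thm}

Xie and Zhang~\cite{XZ} expressed the thagomizer
Kazhdan-Lusztig polynomial through those of cycles. They
proved~\cite[Corollary 3]{XZ} that
\begin{align}\label{eq-XZ}
P_{M_n}(t)=1+t\sum_{j=2}^n\binom nj P_{1,j-1}(t).
\end{align}
We deduce Theorem~\ref{thm-thag} from~\eqref{eq-XZ}. For uniform matroids, we
find a formula of the same kind which involves two consecutive ranks and only
one cycle. Throughout, $\vartheta=t\frac{d}{dt}$, and a function of
$\vartheta$ acts on $t^k$ by its value at $k$.

\begin{thm}\label{thm-formula}
For any integers $m\ge1$ and $d\ge3$, with $n=m+d$, we have
\begin{align*}
(m+\vartheta)\Big((n-\vartheta)P_{m,d}(t)-nP_{m,d-1}(t)\Big)
=\frac{n!}{(m-1)!\,(d-1)!}\;t\,P_{1,d-2}(t).
\end{align*}
\end{thm}

To pass from this formula to the zeros, we follow the method of
Zhang~\cite[Sections 2 and 3.1]{Zsparse}. He writes $P_{m,d}(t)$ as a
transform of $P_{1,d-2}(t)$, expands a rational function of $\vartheta$ into
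partial fractions, and controls the positive poles by a Chebyshev integral. The
new ingredients here are the comparison polynomial supplied by
Theorem~\ref{thm-formula}, which also detects the zeros of $P_{m,d-1}(t)$, and
the positivity statement in Lemma~\ref{lem-positive}. Our proofs need no
computer and do not assume the real-rootedness results above. We do not treat
$K_{2,n}$ or the braid matroids, which are also discussed in~\cite{GPY}.

The rest of the paper is arranged as follows. Theorem~\ref{thm-formula} is
proved in Section~\ref{sec-formula}. In Section~\ref{sec-uniform}, we give an
interlacing criterion and use it to prove Theorem~\ref{thm-uniform}. The same
criterion yields Theorem~\ref{thm-thag} in Section~\ref{sec-thag}. The
counterexamples are constructed in Section~\ref{sec-false}.

\section{Proof of Theorem~\ref{thm-formula}}\label{sec-formula}

In this section and the next, we put $n=m+d$ and
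$D=\lfloor (d-1)/2\rfloor$. Let $c_k(m,d)$ be the coefficient of $t^k$ in
$P_{m,d}(t)$. By~\cite[Theorem 1.3]{GLXYZ}, for $1\le k\le D$ we have
\begin{align}\label{eq-coeff}
c_k(m,d)=\frac1{d-k}\binom nk\sum_{h=0}^{m-1}
\binom{d-k+h}{h+k+1}\binom{k-1+h}{h}.
\end{align}
In particular, $P_{m,d}(t)$ has degree $D$ and positive coefficients. The case
$m=1$, due to Proudfoot, Wakefield, and Young~\cite{PWY}, shows that
\begin{align}\label{eq-cycle}
tP_{1,d-2}(t)=\sum_{k=1}^D
\frac{(d-1)!\;t^k}{k!\,(k-1)!\,(d-2k-1)!\,(d-k)(d-k-1)}.
\end{align}
Define the rational function
\begin{align}\label{eq-J1}
J(A,B)=\sum_{h=0}^{m-1}
\frac{m!}{h!\,A\,(A+h+1)\cdots(A+m)\,(B+h)(B+h+1)}.
\end{align}
Then~\eqref{eq-coeff} can be written as
\begin{align}\label{eq-cJ}
c_k(m,d)=\frac{n!\;J(d-k,k)}{m!\,k!\,(k-1)!\,(d-2k-1)!}.
\end{align}
We shall need two properties of $J$.

\begin{lem}\label{lem-J}
We have
\begin{align}\label{eq-Jrec}
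(A+m)J(A,B)-(A-B-1)J(A-1,B)=\frac{m}{A(A-1)(B+m)}
\end{align}
and
\begin{align}\label{eq-J2}
J(A,B)=\sum_{j=0}^m\binom mj\frac{(-1)^j\,j!}{(A+j)\,B(B+1)\cdots(B+j)}
-\frac1{A(B+m)}.
\end{align}
\end{lem}

\begin{proof}
It suffices to consider integers $A\ge2$ and $B\ge1$. By~\eqref{eq-J1}, the
left side of~\eqref{eq-Jrec} equals
\begin{align*}
\frac{m!}{A(A-1)(A+m-1)!}\sum_{h=0}^{m-1}
\frac{(A+h-1)!\,\big(A(B+h)-h\big)}{h!\,(B+h)(B+h+1)}.
\end{align*}
The summand is $y_{h+1}-y_h$, where $y_h=h\,(A+h-1)!/\big(h!\,(B+h)\big)$.
Hence the sum is $y_m$, which gives~\eqref{eq-Jrec}.

For~\eqref{eq-J2}, consider
\begin{align*}
\int_0^1\!\!\int_0^1x^{A-1}y^{B-1}\big((1-x+xy)^m-y^m\big)\,dx\,dy.
\end{align*}
Expanding $(1-x(1-y))^m$ in powers of $x(1-y)$ gives the right side
of~\eqref{eq-J2}. On the other hand, integration by parts in $x$ turns the
integral into
\begin{align*}
\frac mA\int_0^1\!\!\int_0^1x^{A}y^{B-1}(1-y)(1-x+xy)^{m-1}\,dx\,dy.
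\end{align*}
Expanding the last factor in powers of $xy$ and $1-x$ and evaluating the beta
integrals gives~\eqref{eq-J1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Let
\begin{align}\label{def-Theta}
\Theta(t)=(n-\vartheta)P_{m,d}(t)-nP_{m,d-1}(t)=\sum_{k=1}^D\theta_kt^k.
\end{align}
We apply~\eqref{eq-cJ} in ranks $d$ and $d-1$, and then~\eqref{eq-Jrec} with
$A=d-k$ and $B=k$. This gives
\begin{align}\label{eq-theta}
\theta_k=\frac{n!}{(m-1)!\,k!\,(k-1)!\,(d-2k-1)!\,(d-k)(d-k-1)(k+m)}.
\end{align}
The computation is also valid when $2k=d-1$, since then $c_k(m,d-1)$ and
$A-B-1$ both vanish. Comparing~\eqref{eq-theta} with~\eqref{eq-cycle} completes
the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-uniform}}\label{sec-uniform}

We begin with three general lemmas, which will be used again in
Section~\ref{sec-thag}. The first one explains the role of $\Theta(t)$.

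\begin{lem}\label{lem-criterion}
Let $P$ and $\widetilde P$ be polynomials with positive coefficients, where
$\deg P=D\ge1$ and $\deg\widetilde P\in\{D-1,D\}$, and let $N>0$. Suppose that
$\Theta=(N-\vartheta)P-N\widetilde P$ has degree $D$, positive leading
coefficient, and zeros $0>\zeta_1>\cdots>\zeta_{D-1}$, the zero at $0$
included. If $(-1)^iP(\zeta_i)>0$ for $1\le i\le D-1$, then
$\widetilde P\prec P$.
\end{lem}

\begin{proof}
Put $\zeta_0=0$ and $\zeta_D=-\infty$. For $1\le i\le D$, the polynomial $P$
changes sign on $(\zeta_i,\zeta_{i-1})$. Hence it has exactly one zero $r_i$
there, and $P'(r_i)$ has sign $(-1)^{i-1}$. On the same interval, $\Theta$ has
sign $(-1)^i$. Therefore
\begin{align*}
N\widetilde P(r_i)=-r_iP'(r_i)-\Theta(r_i)
\end{align*}
has sign $(-1)^{i-1}$. It follows that $\widetilde P$ has a zero in each
interval $(r_{i+1},r_i)$. If $\deg\widetilde P=D$, then its sign near $-\infty$
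is $(-1)^D$, and its last zero is less than $r_D$.
\end{proof}

Call a sequence $(\mu_k)_{0\le k\le L}$ admissible if it is a positive multiple
of a product of sequences of the forms $k+a+1$, $1/(k+a)!$, and $1/(b-k)!$,
where $a\ge0$ and $b\ge L$ are integers. For distinct positive integers $p<m$,
the sequences
\begin{align}\label{eq-admissible}
\frac1{k!\,(k+m)}\qquad\mbox{and}\qquad\frac1{k!\,(k+m)(k+p)}
\end{align}
are admissible, and so is the first one for $m=1$. Indeed, each is $1/(k+m)!$
times a product of factors $k+j$ with $1\le j<m$. The next lemma is standard,
see also~\cite[Lemma 2.2]{Zsparse}.

\begin{lem}\label{lem-mult}
Let $(\mu_k)_{0\le k\le L}$ be admissible, and let $\mathcal T$ be the linear
map with $\mathcal Tt^k=\mu_kt^k$. If a real polynomial $f$ of degree at most
$L$ has only simple real zeros, then so does $\mathcal Tf$. If $f\prec g$ and
both have degree $L\ge1$, then $\mathcal Tf\prec\mathcal Tg$.
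\end{lem}

\begin{proof}
Multiplying the $k$th coefficient by $k+a+1$ preserves real-rootedness by
Rolle's theorem, and multiplying it by $1/k!$ does so by a theorem of
Laguerre~\cite{RS}. Applying the latter to $t^af(t)$ and $t^bf(1/t)$, we see
that $\mathcal T$ preserves real-rootedness. Among the real polynomials of
degree at most $j$, a polynomial of degree $j$ is an interior point of the set
of real-rooted ones if and only if its zeros are real and simple. Since
$\mathcal T$ is a linear automorphism of this space, the first claim follows.

By Obreschkoff's theorem~\cite{RS}, two polynomials of degree $L$ have real and
strictly interlacing zeros if and only if all their nontrivial real linear
combinations have only simple real zeros. Hence $\mathcal Tf\prec\mathcal Tg$ or
$\mathcal Tg\prec\mathcal Tf$. The relation $f\prec g$ implies
$f'(0)/f(0)<g'(0)/g(0)$. This inequality is preserved by $\mathcal T$, which
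rules out the second case.
\end{proof}

For a polynomial $\Phi$, we write
\begin{align}\label{def-Phip}
\Phi_0=\Phi\qquad\mbox{and}\qquad
\Phi_p=\vartheta(\vartheta+p)^{-1}\Phi\quad(p\ge1).
\end{align}

\begin{lem}\label{lem-left}
Let $\Phi$ have degree $D$, positive coefficients, and simple real zeros, and
let $\zeta_1>\cdots>\zeta_{D-1}$ be the zeros of $\Phi'$. Then
$(-1)^i\Phi_0(\zeta_i)>0$ for all $i$. If $p$ is a positive integer and
$(\vartheta+p)^{-1}\Phi$ has only simple real zeros, then
$(-1)^i\Phi_p(\zeta_i)>0$ for all $i$.
\end{lem}

\begin{proof}
The first claim follows from Rolle's theorem. In the second case, Rolle's
theorem shows that $\Phi_p$ has simple zeros $0=w_0>w_1>\cdots>w_{D-1}$. Since
$(t^p\Phi_p)'=t^p\Phi'$, it also shows that $\zeta_i\in(w_i,w_{i-1})$. The sign
of $\Phi_p$ on this interval is $(-1)^i$.
\end{proof}

We shall apply Lemma~\ref{lem-mult} to the polynomials
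\begin{align*}
f_N(t)=\sum_{k=0}^{\lfloor N/2\rfloor}\binom{N-k}{k}t^k
\qquad\mbox{and}\qquad
\hat f_N(t)=\sum_{k=0}^{\lfloor N/2\rfloor}\frac{(N-k-1)!}{k!\,(N-2k)!}\,t^k.
\end{align*}
They are related to the Chebyshev polynomials $U_N$ and $T_N$ by
\begin{align}\label{eq-cheb}
U_N(z)=(2z)^Nf_N\Big(\frac{-1}{4z^2}\Big),\qquad
T_N(z)=\frac N2\,(2z)^N\hat f_N\Big(\frac{-1}{4z^2}\Big),
\end{align}
so both have only simple negative zeros.

We now return to uniform matroids. Let $\Theta$ be as in~\eqref{def-Theta}.
By~\eqref{eq-theta}, we have $\Theta=\vartheta\Phi$, where
\begin{align}\label{def-Phi}
\Phi(t)=\frac{n!}{(m-1)!}\sum_{k=0}^D\frac{(d-k-2)!}{k!\,(d-2k-1)!}\cdot
\frac{t^k}{(d-k)!\,k!\,(k+m)}.
\end{align}

\begin{lem}\label{lem-expansion}
There are positive numbers $a_0,\ldots,a_{m-1}$ such that
\begin{align}\label{eq-expansion}
P_{m,d}=\sum_{p=0}^{m-1}a_p\Phi_p-R,\qquad
R=\sum_{j=1}^m b_j\,(d+j-\vartheta)^{-1}\Theta,
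\end{align}
where
\begin{align}\label{def-b}
b_j=(-1)^{j-1}\binom{m-1}{j-1}\frac{(j+1)!\,(n+j)\,(d+j-1)!}{(d+2j)!}.
\end{align}
\end{lem}

\begin{proof}
By~\eqref{eq-cJ} and~\eqref{eq-theta}, we have $c_k(m,d)=\rho(k)\theta_k$ for
$1\le k\le D$, where
\begin{align*}
\rho(u)=\frac1m\,(d-u)(d-u-1)(u+m)\,J(d-u,u).
\end{align*}
It follows from~\eqref{eq-J1} that $\rho$ vanishes at infinity and has only
simple poles, which lie among $0,-1,\ldots,-(m-1)$ and $d+1,\ldots,d+m$. Hence
\begin{align*}
\rho(u)=\sum_{p=0}^{m-1}\frac{a_p}{u+p}-\sum_{j=1}^m\frac{b_j}{d+j-u}
\end{align*}
for some $a_p$ and $b_j$. Only the terms $h=p$ and $h=p-1$ of~\eqref{eq-J1}
contribute to the pole at $-p$, and they give
\begin{align*}
a_p=\frac{(m-1)!\,(m-p)(d+p)(d+p-1)}{p!\,(d+2p)(d+2p+1)\cdots(d+p+m)}>0.
\end{align*}
Only the $j$th term of~\eqref{eq-J2} contributes to the pole at $d+j$, and it
gives~\eqref{def-b}. This proves~\eqref{eq-expansion} apart from the constant
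terms. These agree too, because $a_0=m!\,(d-1)\,d!/n!=1/\Phi(0)$.
\end{proof}

The numbers $b_j$ alternate in sign. The next lemma allows us to handle them
together.

\begin{lem}\label{lem-positive}
For $d\ge7$, $m\ge1$, and $0<v\le1$, we have
$\sum_{j=1}^m(d+2j)\,b_jv^j>0$.
\end{lem}

\begin{proof}
Put $L=m-1$. By~\eqref{def-b}, the sum equals $vF_d(v)$, where
\begin{align*}
F_d(v)=\sum_{i=0}^L(-1)^i\binom Li(L+d+2+i)\,
\frac{(i+2)!\,(d+i)!}{(d+2i+1)!}\,v^i.
\end{align*}
We fix $L$ and show by induction on $d$ that $F_d>0$ on $[0,1]$.

The polynomial $F_{d+1}$ is obtained from $F_d$ by multiplying the coefficient
of $v^i$ by
\begin{align*}
\Big(1+\frac1{L+d+2+i}\Big)\Big(\frac12+\frac{d/4}{i+1+d/2}\Big).
\end{align*}
For $c>0$, multiplication of the coefficients by $1/(i+c)$ is the operator
$F(v)\mapsto\int_0^1x^{c-1}F(xv)\,dx$, which preserves positivity on $[0,1]$.
So it remains to consider $d=7$.

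Write $q=y(1-y)$, so that $\int_0^1q^k\,dy=k!^2/(2k+1)!$. Then
\begin{align*}
2\,\frac{(i+2)!\,(i+7)!}{(2i+8)!}
&=\frac{(i+5)(i+6)(i+7)}{i+3}\int_0^1q^{i+3}\,dy\\
&=\Big(i^2+15i+70-\frac{8i}{i+3}\Big)\int_0^1q^{i+3}\,dy.
\end{align*}
Consequently,
\begin{align*}
2F_7(v)=\int_0^1q^3E_1(vq)\,dy+8\int_0^1\!\!\int_0^1x^2q^3E_2(xvq)\,dx\,dy,
\end{align*}
where
\begin{align*}
E_1(\sigma)&=\sum_{i=0}^L\binom Li(L+9+i)(i^2+15i+70)(-\sigma)^i,\\
E_2(\sigma)&=-\sum_{i=0}^L\binom Li(L+9+i)\,i\,(-\sigma)^i.
\end{align*}
It suffices to show that $E_1>0$ and $E_2\ge0$ on $[0,1/4]$. Put
$r=\sigma/(1-\sigma)\in[0,1/3]$ and $\tau=Lr$. With $i^{\underline k}$ denoting
the falling factorial, we have
\begin{align*}
\sum_{i=0}^L\binom Li(L+9+i)\,i^{\underline k}\,(-\sigma)^i
=(1-\sigma)^LL^{\underline k}\,(-r)^k\big(L+9+k-(L-k)r\big).
\end{align*}
Thus $E_2(\sigma)=(1-\sigma)^L\,\tau\,(L-\tau+10+r)\ge0$. Since
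$i^2+15i+70=i^{\underline 2}+16i+70$, we also get
\begin{align*}
\frac{E_1(\sigma)}{(1-\sigma)^L}
={}&(L-\tau)\big(\tau^2-(16+r)\tau+70\big)\\
&+\big((11+2r)\tau^2-(160+27r+2r^2)\tau+630\big).
\end{align*}
Both quadratics in $\tau$ have negative discriminant. For the first,
$(16+r)^2\le(49/3)^2<280$. For the second, $160+27r+2r^2\le160+28r$ and
\begin{align*}
2520(11+2r)-(160+28r)^2=2120-3920r-784r^2>0.
\end{align*}
As $L\ge\tau$, we conclude that $E_1(\sigma)>0$.
\end{proof}

The integration by parts in the following proof is taken
from~\cite[Lemma 3.4]{Zsparse}.

\begin{lem}\label{lem-right}
For $d\ge7$, the polynomial $R$ in~\eqref{eq-expansion} satisfies
$\Theta/t\prec R/t$.
\end{lem}

\begin{proof}
Let $\mathcal T$ be the map given by the admissible sequence
\begin{align*}
\mu_l=\frac{n!}{(m-1)!\,(d-1-l)!\,(l+1)!\,(l+1+m)}\qquad(0\le l\le D-1).
\end{align*}
Put $b(v)=\sum_{j=1}^mb_jv^j$. By~\eqref{eq-theta} and~\eqref{eq-expansion},
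we have $\Theta/t=\mathcal Tf_{d-3}$ and $R/t=\mathcal Tg$, where
\begin{align*}
g(t)=\int_0^1v^{d-2}\,b(v)\,f_{d-3}(t/v)\,dv.
\end{align*}
By Lemma~\ref{lem-mult}, it is enough to prove $f_{d-3}\prec g$.

Let $\omega(x)=x^db(x^2)$. Then $\omega(0)=0$, and $\omega'>0$ on $(0,1]$ by
Lemma~\ref{lem-positive}. In particular, $b>0$ on $(0,1]$, so $g$ has degree
$D-1$ and positive coefficients. For $0<z<1$, we substitute $v=x^2$,
use~\eqref{eq-cheb} and $T_{d-2}'=(d-2)U_{d-3}$, and integrate by parts. This
yields
\begin{align*}
(2z)^{d-3}\,g\Big(\frac{-1}{4z^2}\Big)
&=2\int_0^1\omega(x)\,U_{d-3}(zx)\,dx\\
&=\frac{2}{(d-2)z}\int_0^1\omega'(x)\big(T_{d-2}(z)-T_{d-2}(zx)\big)\,dx.
\end{align*}
The zeros of $f_{d-3}$, in decreasing order, are $t_i=-1/(4z_i^2)$ with
$z_i=\cos\frac{i\pi}{d-2}$ and $1\le i\le D-1$. Since $T_{d-2}(z_i)=(-1)^i$
and $|T_{d-2}|\le1$ on $[0,1]$, we obtain $(-1)^ig(t_i)>0$. Together with
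$g(0)>0$, this gives $f_{d-3}\prec g$.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm-uniform}]
By~\eqref{def-Phi} and~\eqref{eq-admissible}, the polynomials $\Phi$ and
$(\vartheta+p)^{-1}\Phi$, for $1\le p\le m-1$, are images of $\hat f_{d-1}$
under admissible sequences. Hence they have only simple negative zeros. So
$\Theta=t\Phi'$ has zeros $0>\zeta_1>\cdots>\zeta_{D-1}$. By
Lemma~\ref{lem-criterion}, it suffices to show that
\begin{align}\label{eq-sign}
(-1)^iP_{m,d}(\zeta_i)>0\qquad(1\le i\le D-1).
\end{align}
We distinguish three cases.

\noindent\textbf{Case 1:} $d\ge7$. Lemma~\ref{lem-left} gives
$(-1)^i\Phi_p(\zeta_i)>0$ for $0\le p\le m-1$. By Lemma~\ref{lem-right}, the
number $R(\zeta_i)/\zeta_i$ has sign $(-1)^i$, and hence so does
$-R(\zeta_i)$. Now~\eqref{eq-sign} follows from~\eqref{eq-expansion}.

\noindent\textbf{Case 2:} $d=5$ or $d=6$. Here $D=2$, and we compute directly
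from~\eqref{eq-coeff} and~\eqref{eq-theta}. For $d=5$, we have
$\zeta_1=-\frac{m+2}{2(m+1)}$ and
\begin{align*}
P_{m,5}(t)&=1+\frac{nm(m^2+9m+26)}{24}\,t+\frac{nm(m+1)(m+4)}{12}\,t^2,\\
P_{m,5}(\zeta_1)&=1-\frac{m+2}{m+1}\cdot\frac{m(m+5)(m+6)}{16}<0.
\end{align*}
For $d=6$, we have $\zeta_1=-\frac{m+2}{5(m+1)}$ and
\begin{align*}
P_{m,6}(t)&=1+\Big(\binom n5-n\Big)t+\frac{nm(m+1)(m+5)^2}{24}\,t^2,\\
P_{m,6}(\zeta_1)&=1-\frac{m+2}{m+1}\cdot\frac{m(m+6)(m^2+13m+52)}{300}<0.
\end{align*}

\noindent\textbf{Case 3:} $d=3$ or $d=4$. Here $D=1$, and~\eqref{eq-sign} is
vacuous.
\end{proof}

\section{Proof of Theorem~\ref{thm-thag}}\label{sec-thag}

In this section $n$ is the index of the thagomizer matroid $M_n$. We shall see
that~\eqref{eq-XZ} leads to an expansion like~\eqref{eq-expansion} without the
term $R$. Substituting~\eqref{eq-cycle} into~\eqref{eq-XZ}, we find that
\begin{align}\label{eq-thag-coeff}
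P_{M_n}(t)=1+\sum_{k=1}^{\lfloor n/2\rfloor}
\frac{n!\;K_n(k)}{k!\,(k-1)!\,(n-2k)!}\,t^k,
\end{align}
where
\begin{align*}
K_n(k)=\sum_{l=0}^{n-2k}\frac{\binom{n-2k}{l}}{(k+l)(k+l+1)}
=\int_0^1y^{k-1}(1-y)(1+y)^{n-2k}\,dy.
\end{align*}
We use the integral to define $K_{n-1}(k)$ when $n=2k$. In place
of~\eqref{def-Phi}, we now take
\begin{align}\label{def-Phi-thag}
\Phi(t)=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{n!}{k!^2\,(n-2k)!}
\Big(\frac t4\Big)^k
=n!\sum_{k=0}^{\lfloor n/2\rfloor}\binom{n-k}{k}\frac{(t/4)^k}{(n-k)!\,k!},
\end{align}
and we define $\Phi_p$ by~\eqref{def-Phip}.

\begin{lem}\label{lem-thag}
For $n\ge2$, we have
\begin{align}\label{eq-thag-rec}
(n+1-\vartheta)P_{M_n}-(n+1)P_{M_{n-1}}=\frac{2^{n+1}}{n}\,\vartheta\Phi.
\end{align}
Moreover, $P_{M_n}=\sum_{p\ge0}a_p\Phi_p$ for a summable sequence of positive
numbers $a_p$.
\end{lem}

\begin{proof}
For $1\le k\le n/2$, the derivative of
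$y^k(1+y)^{n-2k}\big(\frac{n+2}{n}-y\big)$ is
\begin{align*}
y^{k-1}(1-y)(1+y)^{n-2k-1}\Big((n+1-k)(1+y)-\frac{(n+1)(n-2k)}{n}\Big).
\end{align*}
Integrating over $[0,1]$, we get
\begin{align*}
(n+1-k)K_n(k)-\frac{(n+1)(n-2k)}{n}K_{n-1}(k)=\frac{2^{n+1-2k}}{n}.
\end{align*}
In view of~\eqref{eq-thag-coeff}, this is~\eqref{eq-thag-rec}.

Next, substitute $x=y/(1+y)^2$ in the integral for $K_n(k)$. Then $1+y=C(x)$,
where $C(x)=1+xC(x)^2$ is the generating function of the Catalan numbers. Hence
\begin{align*}
K_n(k)=\int_0^{1/4}x^{k-1}C(x)^{n+1}\,dx=4^{-k}\sum_{p\ge0}\frac{a_p}{k+p},
\end{align*}
where $a_p$ is the coefficient of $x^p$ in $C(x/4)^{n+1}$. These numbers are
positive, their sum is $2^{n+1}$, and $a_0=1$. The second claim now follows
from~\eqref{eq-thag-coeff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-thag}]
By~\eqref{def-Phi-thag} and~\eqref{eq-admissible}, the polynomials $\Phi$ and
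$(\vartheta+p)^{-1}\Phi$, for all $p\ge1$, are images of $f_n(t/4)$ under
admissible sequences. So they have only simple negative zeros. Let
$\zeta_1>\zeta_2>\cdots$ be the zeros of $\Phi'$. Lemmas~\ref{lem-left}
and~\ref{lem-thag} give $(-1)^iP_{M_n}(\zeta_i)>0$ for all $i$.
By~\eqref{eq-thag-rec}, we may apply Lemma~\ref{lem-criterion} with $N=n+1$,
and the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm-false}}\label{sec-false}

Put $\Delta_d=P_{1,d}-P_{1,d-1}$. We use the formula of Ferroni and
Vecchi~\cite[Corollary 3.8 and Theorem 5.2]{FV}, see also Lee, Nasr, and
Radcliffe~\cite{LNR}. It states that a sparse paving matroid of rank $d$ on
$m+d$ elements with $\lambda$ circuit-hyperplanes has Kazhdan-Lusztig polynomial
\begin{align}\label{eq-sparse}
P_{m,d}(t)-\lambda\,\Delta_d(t).
\end{align}
We also use the identity~\cite[Equation (2.2)]{Zsparse}, valid for $d\ge5$,
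\begin{align}\label{eq-Delta}
d\,tP_{1,d-2}(t)-\Delta_d(t)=tP_{2,d-2}(t).
\end{align}
Our examples have all their circuit-hyperplanes passing through $e$. Then $M$
behaves like a uniform matroid, while $M/e$ does not.

\begin{lem}\label{lem-first-zero}
For $d\ge7$, the largest zero of $P_{2,d-3}(t)$ is greater than the largest
zero of $P_{1,d-2}(t)$.
\end{lem}

\begin{proof}
Both polynomials have only negative zeros by Theorem~\ref{thm-uniform}. Write
their largest zeros as $-1/\alpha$ and $-1/\beta$, respectively, and put
$\ell=d-1\ge6$. The polynomial $P_{2,d-3}(t)$ has degree at most $(\ell-3)/2$
and linear coefficient $\binom\ell3-\ell$. Hence
\begin{align*}
\alpha\ge\frac{\ell(\ell-4)(\ell+1)}{3(\ell-3)}.
\end{align*}
The linear and quadratic coefficients of $P_{1,d-2}(t)$ are
$c_1=\ell(\ell-3)/2$ and $c_2=\ell(\ell-1)(\ell-4)(\ell-5)/12$. Hence
\begin{align*}
\beta^2\le c_1^2-2c_2=\frac{\ell(\ell^3+2\ell^2-31\ell+40)}{12}
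\le\frac{\ell^2(\ell-4)(\ell+6)}{12}.
\end{align*}
These bounds give $\alpha>\beta$, because for $\ell\ge6$ we have
\[
4(\ell-4)(\ell+1)^2-3(\ell+6)(\ell-3)^2=\ell^3-8\ell^2+53\ell-178>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-false}]
Let $p>d$ be a prime. Following Graham and Sloane~\cite{GS}, let $\mathcal H$
be the family of $(d-1)$-subsets of $\mathbb Z/p\mathbb Z$ with sum zero. Two
distinct members share at most $d-3$ elements. Translation shows that all sums
are equally frequent, so $\lambda=|\mathcal H|=\frac1p\binom{p}{d-1}$.

Take a new element $e$. Any two of the sets $H\cup\{e\}$ with $H\in\mathcal H$
share at most $d-2$ elements. Hence they are the circuit-hyperplanes of a sparse
paving matroid $M$ of rank $d$ on $p+1$ elements. The contraction $M/e$ is
sparse paving of rank $d-1$, and its set of circuit-hyperplanes is
$\mathcal H$. With $m=p+1-d$, formula~\eqref{eq-sparse} gives
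\begin{align*}
P_M=P_{m,d}-\lambda\Delta_d\qquad\mbox{and}\qquad
P_{M/e}=P_{m,d-1}-\lambda\Delta_{d-1}.
\end{align*}

Fix $d$ and let $p\to\infty$. For $k\ge1$, the sum in~\eqref{eq-coeff} is
asymptotic to $m^{d-k-1}/\big((d-k-1)\,(d-2k-1)!\,(k-1)!\big)$. Comparing
with~\eqref{eq-cycle}, we see that $P_{m,d}/\binom{p}{d-1}$ tends to
$tP_{1,d-2}$, and likewise $P_{m,d-1}/\binom{p}{d-2}$ tends to $tP_{1,d-3}$.
Moreover, $\lambda/\binom p{d-1}\to0$ and $\lambda/\binom p{d-2}\to1/(d-1)$.
Using~\eqref{eq-Delta} in rank $d-1$, we obtain
\begin{align*}
\frac{P_M(t)}{\binom p{d-1}}\longrightarrow tP_{1,d-2}(t)
\qquad\mbox{and}\qquad
\frac{P_{M/e}(t)}{\binom p{d-2}}\longrightarrow\frac{tP_{2,d-3}(t)}{d-1}.
\end{align*}
The limits have degrees $\lfloor(d-1)/2\rfloor$ and $\lfloor(d-2)/2\rfloor$,
and their zeros are real and simple by Theorem~\ref{thm-uniform}. So for large
$p$, both matroids are non-degenerate and both polynomials are real-rooted. The
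zeros $r_1$ and $s_1$ tend to $0$, while $r_2$ and $s_2$ tend to the largest
zeros of $P_{1,d-2}(t)$ and $P_{2,d-3}(t)$, respectively. By
Lemma~\ref{lem-first-zero}, we have $s_2>r_2$ for all large $p$.
\end{proof}

For an explicit example, take $d=7$ and $p=41$, so that $\lambda=109668$. Then
\begin{align*}
P_M(t)&=1+4587736\,t+39971883\,t^2+20764548\,t^3,\\
P_{M/e}(t)&=1+201017\,t+1689312\,t^2.
\end{align*}
We have $P_M(-3/25)<0<P_M(-1)$ and $P_{M/e}(-1/10)<0<P_{M/e}(-3/25)$. Hence
both polynomials are real-rooted, and $r_2<-3/25<s_2$.

\end{document}
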